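\documentclass[11pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\CC}{{\cal C}}
\newcommand{\FF}{{\cal F}}
\newcommand{\oR}{{\mathbb{R}}}
\newcommand{\T}{^{\sf T}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\allowdisplaybreaks
\begin{document}

\begin{center}
{\large\bf AN ELEMENTARY REDUCTION OF THE QUADRUPLE BOUND FOR NONBINARY CODES

}
\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

\noindent
{\small
{\bf Abstract.}
Let $A_q(n,d)$ be the largest size of a $q$-ary code of length $n$ in which any two words differ in at
least $d$ positions.
Litjens, Polak, and Schrijver bounded $A_q(n,d)$ by a semidefinite program on quadruples of words.
Using the representation theory of the symmetric group, they reduced this program to size polynomial in $n$,
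with coefficients polynomial in $q$.
We prove their reduction by elementary linear algebra.
The main step is Gaussian elimination on a matrix of order at most 3.
It gives the blocks and their entries together: each block is read off from a product of powers of seven
determinants.
Up to positive factors the blocks are theirs, so we arrive at the program from which they computed
$A_4(6,3)\leq 176$, $A_4(7,4)\leq 155$, $A_5(7,4)\leq 489$, and $A_5(7,5)\leq 87$.
That numerical computation is not repeated here.

}

\medskip
\noindent
{\bf Key words:} nonbinary code, semidefinite programming, block diagonalization, principal minor\\
{\bf MSC 2020:} 94B65, 90C22, 05E10, 15A69

\section{Introduction}

Let $q\geq 2$, $n\geq 1$, and $d\geq 0$ be integers, and write $[m]:=\{1,\ldots,m\}$.
The elements of $[q]^n$ are {\em words}, and sets of words are {\em codes}.
Words $\alpha,\beta$ that differ in exactly $t$ positions have {\em distance} $d_H(\alpha,\beta)=t$.
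Call a code {\em admissible} if any two distinct words in it have distance at least $d$, and let
$A_q(n,d)$ be the largest size of an admissible code.

Write $\CC_j$ for the set of codes with at most $j$ words.
A function $x:\CC_4\to\oR$ gives the matrix $M(x):=(x(C\cup C'))_{C,C'\in\CC_2}$.
Litjens, Polak, and Schrijver \cite{LPS} studied the number
\begin{equation}\label{B}
\begin{aligned}[t]
&B_q(n,d):=\max\sum_{\alpha\in[q]^n}x(\{\alpha\}),
\text{ taken over all nonnegative $x$ with}\\
&\text{(i) } x(\emptyset)=1,\qquad
\text{(ii) } x(C)=0 \text{ unless $C$ is admissible},\qquad
\text{(iii) } M(x)\succeq 0.
\end{aligned}
\end{equation}
Here $\succeq 0$ stands for `symmetric and positive semidefinite'.

\begin{proposition}[\cite{LPS}]
$A_q(n,d)\leq B_q(n,d)$.
\end{proposition}

\begin{proof}
Given an admissible code $D$, let $x$ be the indicator function of the subsets of $D$.
As $x(C\cup C')=x(C)x(C')$, we have $M(x)\succeq 0$.
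So $x$ is feasible, and its value is $|D|$.
\end{proof}

The group $H:=S_q^n\rtimes S_n$ permutes the positions, and the letters in each position.
It preserves the objective function and the convex feasible region of \eqref{B}.
By averaging we may therefore restrict \eqref{B} to $H$-invariant $x$, which leaves one variable for each
$H$-orbit on $\CC_4$.
The main result of \cite{LPS} is that condition (iii) can be made small as well.

\begin{theorem}
The group $H$ has $O(n^{14})$ orbits on $\CC_4$.
There are $O(n^6)$ explicit matrices $M_{\bl}(x)$, of order $O(n^4)$ and linear in the orbit variables, such that
for each $H$-invariant $x$ satisfying {\rm (i)} and {\rm (ii)},
\[
M(x)\succeq 0\iff M_{\bl}(x)\succeq 0\text{ for all }\bl.
\]
Their coefficients are integer polynomials in $q$, computable in time polynomial in $n$.
All these bounds are uniform in $q$.
\end{theorem}

We give a short proof that is complete in itself.
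The blocks $M_{\bl}(x)$ are defined in \eqref{p} and \eqref{blocks}.
They are positive multiples of the blocks of \cite{LPS} (see Appendix 2), so the shorter proof does not
enlarge the program.
Solving that program by computer gave the following bounds in \cite{LPS}.
We quote these values and have not recomputed them.

\begin{center}
\begin{tabular}{|c|c|c||c|c|}
\hline
$q$&$n$&$d$&upper bound from $B_q(n,d)$&upper bound before \cite{LPS}\\
\hline\hline
4&6&3&176&179\\
4&7&4&155&169\\
\hline
5&7&4&489&545\\
5&7&5&87&108\\
\hline
\end{tabular}
\end{center}

\subsection{Comparison with earlier proofs}

The proof in \cite{LPS} takes from the literature the decomposition of a tensor power into irreducible
$S_n$-modules, indexed by semistandard tableaux.
It lifts this decomposition to $H$ by a dimension count.
The block entries then appear as sums with exponentially many terms, and two lemmas and a counting argument
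are needed to evaluate them.
The general reductions of Gijswijt \cite{G} and Polak \cite{P} rest on the same theory of $S_n$.
Below, the one-page proof of Proposition~\ref{power} takes the place of that theory.
The passage to $H$ becomes the expansion of a tensor power, and the entries come out in product form, so that
no separate evaluation is needed.

The regular $*$-representation of de Klerk, Pasechnik, and Schrijver \cite{KPS} also gives polynomial size by
elementary means, but it does not give the blocks.
For $q\geq 4$ and $n=7$, applied to ordered pairs of words, it yields one matrix of order
$\binom{21}{7}=116280$, whereas the blocks have order at most 72.
Elementary block diagonalizations are known for the Terwilliger algebra of the binary cube
(Schrijver \cite{S}; see also Srinivasan \cite{Sr}).
That algebra corresponds to the case $m=2$ of Proposition~\ref{power}, while nonbinary quadruples need $m=3$.

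Several ingredients are borrowed.
From \cite{LPS} we take the encoding of orbits by monomials, the matrices $B_i$, and the rules for deleting rows.
Products of leading principal minors occur in \cite{G}, where the block entries are obtained from them by
differential operators; our \eqref{p} is a generating-function form of that formula.
The proof of Proposition~\ref{power} is the classical highest weight argument for $GL_m$ based on the Gauss
decomposition (cf.\ Zhelobenko \cite{Z}), and its last step is the smallest case of straightening by Pl\"ucker
relations (cf.\ Miller and Sturmfels \cite[Chapter 14]{MS}).
What we add is the observation that this argument alone proves the reduction, with no need to identify or count
irreducible modules of $S_q$, $S_n$, or $H$.

\section{Preliminaries on matrices of polynomials}\label{prelim}

We consider square matrices whose entries are real polynomials.
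Say that such a matrix $A$ is {\em generated} by a set $\FF$ of such matrices if
\begin{equation}\label{gen}
A=\sum_j R_j\T F_jR_j
\end{equation}
for finitely many $F_j\in\FF$, not necessarily distinct, and real matrices $R_j$.
This relation is transitive, and it survives substitution for the variables.
If $\FF$ generates $A$ and $\FF'$ generates $A'$, then the matrices $F\otimes F'$ with $F\in\FF$, $F'\in\FF'$
generate $A\otimes A'$.
A real-valued linear function $L$ on polynomials can be applied entrywise to \eqref{gen}, which shows:
\begin{equation}\label{psd}
\text{if $\FF$ generates $A$ and $L(F)\succeq 0$ for all $F\in\FF$, then $L(A)\succeq 0$.}
\end{equation}

Call a real subspace {\em $A$-invariant} if $A$ maps it into itself for all real values of the variables.
Suppose that the whole space is an orthogonal sum of $A$-invariant subspaces, and that the $j$-th of them is
spanned by the columns of a real matrix $Q_j$.
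Then
\begin{equation}\label{split}
\text{$A$ is generated by the matrices $Q_j\T AQ_j$.}
\end{equation}
Indeed, the orthogonal projection $P_j$ onto the $j$-th subspace has the form $Q_jR_j$, and
$A=\sum_jP_j\T AP_j$.

We also use repeatedly that the values of a vector-valued polynomial span the same space as its coefficients.

\subsection{A generating set for $Y^{\otimes n}$}

Let $m\leq 3$, and let $Y$ be an $m\times m$ matrix of distinct variables.
In this section $n=0$ is allowed.
Write $\lambda\vdash n$ if $\lambda=(\lambda_1,\ldots,\lambda_m)$ consists of integers
$\lambda_1\geq\cdots\geq\lambda_m\geq 0$ with sum $n$.
Put $l_j:=\lambda_j-\lambda_{j+1}$, where $\lambda_{m+1}:=0$, and
\[
\Delta_{\lambda}(Y):=\prod_{j=1}^m\big(\det\,(Y_{ab})_{a,b=1}^j\big)^{l_j}.
\]
Let $U$ and $V$ be lower triangular $m\times m$ matrices with ones on the diagonal, and with variables $u_{ij}$
and $v_{ij}$, respectively, below it.
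Let $T_{\lambda}$ be the following set of monomials:
\begin{equation}\label{T}
T_{\lambda}:=
\begin{cases}
\{1\}&\text{if $m=1$,}\\
\{u_{21}^a\mid a\leq l_1\}&\text{if $m=2$,}\\
\{u_{21}^au_{31}^bu_{32}^c\mid b\leq l_1,\ c\leq l_2,\ a+b\leq l_1+c\}&\text{if $m=3$.}
\end{cases}
\end{equation}
Define the $T_{\lambda}\times T_{\lambda}$ matrix $G_{\lambda}(Y)$ by
\[
G_{\lambda}(Y)_{\tau,\sigma}:=\text{the coefficient of $\tau(u)\sigma(v)$ in }\Delta_{\lambda}(U\T YV).
\]

\begin{proposition}\label{power}
$Y^{\otimes n}$ is generated by the matrices $G_{\lambda}(Y)$ with $\lambda\vdash n$.
\end{proposition}

\begin{proof}
Abbreviate $A^{\otimes n}w$ to $A\cdot w$.
Since $(A^{\otimes n})\T=(A\T)^{\otimes n}$, the orthogonal complement of a $Y^{\otimes n}$-invariant subspace is
invariant.
So $(\oR^m)^{\otimes n}$ is an orthogonal sum of minimal nonzero invariant subspaces.
Let $W$ be one of them.
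By \eqref{split} it is enough to find $\lambda\vdash n$ and vectors $w_{\tau}$ ($\tau\in T_{\lambda}$) that
span $W$ and satisfy
\begin{equation}\label{goal}
w_{\tau}\T Y^{\otimes n}w_{\sigma}=G_{\lambda}(Y)_{\tau,\sigma}.
\end{equation}

{\em Step 1: an eigenvector of all upper triangular matrices.}
The {\em content} of a unit tensor $e_{i_1}\otimes\cdots\otimes e_{i_n}$ is the vector $\lambda$ in which
$\lambda_j$ counts the indices equal to $j$, and its {\em level} is $\sum_jj\lambda_j$.
The matrix $\Diag(t_1,\ldots,t_m)$ multiplies this tensor by $\prod_jt_j^{\lambda_j}$.
Hence $W$ contains, with each vector, its components of each content.
Choose a unit vector $w\in W$ that has a single content $\lambda$, of level as small as possible.
Then $\lambda_1\geq\cdots\geq\lambda_m$, since otherwise a permutation matrix would lower the level.
If $K$ is upper triangular, then $K\cdot w-\prod_jK_{jj}^{\lambda_j}w$ lies in $W$ and involves only lower
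levels, so it is zero.
That is,
\begin{equation}\label{eigen}
K\cdot w=\Delta_{\lambda}(K)\,w.
\end{equation}

{\em Step 2: Gaussian elimination.}
A real matrix $A$ with nonzero leading principal minors factors as $A=UK$, for real values of the $u_{ij}$ and
an upper triangular $K$.
As $A$ and $K$ have the same leading principal minors, \eqref{eigen} gives
\[
A\cdot w=\Delta_{\lambda}(A)\,(U\cdot w).
\]
Such matrices $A$ are dense, which has two consequences.
First, the vectors $U\cdot w$ have the same span as all vectors $A\cdot w$.
This span is invariant, so it is $W$.
Second, $w\T(U\cdot w)=(U\T\cdot w)\T w=1$ by \eqref{eigen}, so that $w\T Y^{\otimes n}w=\Delta_{\lambda}(Y)$.
Replacing $Y$ by $U\T YV$ we get
\begin{equation}\label{kernel}
(U\cdot w)\T\,Y^{\otimes n}\,(V\cdot w)=\Delta_{\lambda}(U\T YV).
\end{equation}
Now expand $U\cdot w=\sum_{\tau}\tau(u)w_{\tau}$, where $\tau$ runs over all monomials.
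Then the $w_{\tau}$ span $W$, and \eqref{goal} follows by comparing coefficients in \eqref{kernel}.

{\em Step 3: the monomials in $T_{\lambda}$ suffice.}
Let $w'\in W$ be nonzero.
We must show that $w_{\tau}\T w'\neq 0$ for some $\tau\in T_{\lambda}$, that is, that the nonzero polynomial
$f(u):=(U\cdot w)\T w'$ contains a monomial from $T_{\lambda}$.
By \eqref{kernel} with $Y=I$, it is a linear combination of polynomials $\Delta_{\lambda}(U\T V)$ with $V$ real.
If $m\leq 2$, these contain only monomials from $T_{\lambda}$.

For $m=3$, write $r,s,t$ for $u_{21},u_{31},u_{32}$, and $r',s',t'$ for $v_{21},v_{31},v_{32}$.
Then
\[
\Delta_{\lambda}(U\T V)=(1+rr'+ss')^{l_1}\big(1+tt'+(rt-s)(r't'-s')\big)^{l_2}.
\]
So $f$ is a linear combination of products
\[
r^is^bt^j(rt-s)^h\qquad\text{with $i+b\leq l_1$ and $j+h\leq l_2$.}
\]
While $i,j\geq 1$, replace a factor $rt$ by $s+(rt-s)$; this keeps both inequalities.
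So we may assume that $ij=0$ in each product.
The term of highest degree in a product is $r^{i+h}s^bt^{j+h}$.
It belongs to $T_{\lambda}$, and as $ij=0$ it determines the product.
Hence for a product of largest degree occurring in $f$, this term does not cancel.
\end{proof}

\section{Reduction of the semidefinite program}

Introduce variables $z_{abce}$ for $a,b,c,e\in[q]$, and identify two of them if their indices differ by a
permutation of the letters.
Thus $z_{3343}=z_{1121}$.
There remain 8 variables if $q=2$, 14 if $q=3$, and 15 if $q\geq 4$.
Let $Z$ be the $[q]^2\times[q]^2$ matrix with $Z_{(a,b),(c,e)}:=z_{abce}$.
The rows and columns of $Z^{\otimes n}$ are indexed by ordered pairs of words, and
\begin{equation}\label{mon}
(Z^{\otimes n})_{(\alpha,\beta),(\gamma,\delta)}=\prod_{i=1}^nz_{\alpha_i\beta_i\gamma_i\delta_i}.
\end{equation}
Every monomial of degree $n$ occurs here, and two quadruples give the same monomial precisely when they lie in
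the same $H$-orbit.
So $H$ has at most $1+\binom{n+14}{14}$ orbits on $\CC_4$.
Moreover, the $H$-invariant real matrices indexed by ordered pairs are exactly the matrices $L(Z^{\otimes n})$,
where $L$ is a linear function on the forms of degree $n$.

We find generating sets for $Z$ in Section~\ref{letters} and for $Z^{\otimes n}$ in Section~\ref{words}.
In Sections \ref{empty} and \ref{zero} we return to $M(x)$.

\subsection{A generating set for $Z$}\label{letters}

We view $q\times q$ matrices as vectors indexed by $[q]^2$, so that $Z$ acts on them.
Let $\one\in\oR^q$ be the all-one vector and $J:=\one\one\T$.
For a unit vector $f\perp\one$ define a matrix with three columns:
\[
B(f):=[\,\Diag(f),\ \ f\one\T-\one f\T,\ \ f\one\T+\one f\T-2\Diag(f)\,].
\]
If $q=2$ the third column is zero, and we omit it.
Among the matrices with zero diagonal and zero row and column sums, let $X_3$ consist of the skew-symmetric ones
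and $X_4$ of the symmetric ones.
Then $X_i\neq 0$ if and only if $q\geq i$; examples come from a directed triangle and from a 4-cycle with
alternating signs.

Put $k:=\min\{q,4\}$.
Let $B_1:=[I,J-I]$, let $B_2:=B(f)$ for some $f$, and for $3\leq i\leq k$ let $B_i$ have a unit vector of $X_i$
as its only column.
For $i\leq k$ set
\[
Z_i:=B_i\T ZB_i,
\]
and let $m_i$ be the order of $Z_i$.
If $q\geq 4$, these orders are $2,3,1,1$.

\begin{proposition}\label{alphabet}
$Z$ is generated by $Z_1,\ldots,Z_k$.
\end{proposition}

\begin{proof}
Let $F\in\oR^{q\times q}$ have diagonal $g$, and let its off-diagonal part have row sums $r$, column sums $c$,
and total sum $t$.
Collecting terms by variable we find, for $a\neq b$,
\begin{equation}\label{action}
\begin{aligned}[t]
(ZF)_{aa}={}&z_{1111}g_a+z_{1122}(\tr F-g_a)+z_{1112}r_a+z_{1121}c_a\\
&+z_{1123}(t-r_a-c_a),\\
(ZF)_{ab}={}&z_{1211}g_a+z_{1222}g_b+z_{1233}(\tr F-g_a-g_b)\\
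&+z_{1212}F_{ab}+z_{1213}(r_a-F_{ab})+z_{1232}(c_b-F_{ab})\\
&+z_{1221}F_{ba}+z_{1231}(c_a-F_{ba})+z_{1223}(r_b-F_{ba})\\
&+z_{1234}(t-r_a-r_b-c_a-c_b+F_{ab}+F_{ba}).
\end{aligned}
\end{equation}
A variable with more than $q$ distinct letters is to be read as 0.

For $f=\one$ or $f\perp\one$, let $W_f$ be the span of $\Diag(f)$, $f\one\T$, and $\one f\T$.
If $F\in W_f$, then $g,r,c$ are multiples of $f$, and $\tr F=t=0$ in case $f\perp\one$.
So $W_f\perp W_{f'}$ whenever $f\perp f'$, and $W_f$ is $Z$-invariant by \eqref{action}.
Take an orthonormal basis $f_2,\ldots,f_q$ of $\one^{\perp}$.
A matrix is orthogonal to $W_{\one}$ and to all $W_{f_j}$ exactly if $g=r=c=0$.
This gives the orthogonal decomposition
\[
\oR^{q\times q}=W_{\one}\oplus W_{f_2}\oplus\cdots\oplus W_{f_q}\oplus X_3\oplus X_4.
\]

The columns of $B_1$ span $W_{\one}$.
For a unit vector $f\perp\one$, the columns of $B(f)$ span $W_f$.
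They are orthogonal, with squared lengths $1$, $2q$, $2q-4$, and their triples $(g,r,c)$ are
\begin{equation}\label{grc}
(f,0,0),\qquad(0,qf,-qf),\qquad(0,(q-2)f,(q-2)f).
\end{equation}
So \eqref{action} gives $ZB(f)=B(f)Z'$ with $Z'$ independent of $f$, and hence $B(f)\T ZB(f)=Z_2$ for every $f$.
Finally, \eqref{action} shows that $Z$ acts as a scalar on $X_i$ for $3\leq i\leq k$, and this scalar must be $Z_i$.
Split these $X_i$ into orthogonal lines and apply \eqref{split}.
\end{proof}

The entries of the $Z_i$ are read off from \eqref{action} and are listed in Appendix 1.
They are integer polynomials in $q$ and the $z$'s.

\subsection{A generating set for $Z^{\otimes n}$}\label{words}

Let $\bl=(\lambda^1,\ldots,\lambda^k)$ range over all tuples in which $\lambda^i\vdash n_i$ has $m_i$ components
and $n_1+\cdots+n_k=n$.
For each $i$ take matrices $U_i,V_i$ of order $m_i$ as in Section~\ref{prelim}, in separate variables, and define
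\begin{equation}\label{p}
p_{\bl}:=\prod_{i=1}^k\Delta_{\lambda^i}(U_i\T Z_iV_i)
\qquad\text{and}\qquad
G_{\bl}:=\bigotimes_{i=1}^kG_{\lambda^i}(Z_i).
\end{equation}
So $G_{\bl}$ is indexed by the set $T_{\bl}$ of monomials $\tau=\tau_1\cdots\tau_k$ with
$\tau_i\in T_{\lambda^i}$, and its $(\tau,\sigma)$ entry is the coefficient of $\tau(u)\sigma(v)$ in $p_{\bl}$.

Each $G_{\bl}$ can be recovered from $Z^{\otimes n}$.
For vectors $F_1,\ldots,F_j$ put
\[
F_1\wedge\cdots\wedge F_j:=\frac{1}{\sqrt{j!}}\sum_{\pi\in S_j}\sgn(\pi)\,F_{\pi(1)}\otimes\cdots\otimes F_{\pi(j)},
\]
so that $(F_1\wedge\cdots\wedge F_j)\T Z^{\otimes j}(F'_1\wedge\cdots\wedge F'_j)=\det\,(F_a\T ZF'_b)_{a,b=1}^j$.
Let $F_{i,1},\ldots,F_{i,m_i}$ be the columns of $B_iU_i$, and expand
\begin{equation}\label{phi}
\phi(u):=\bigotimes_{i=1}^k\bigotimes_{j=1}^{m_i}
(F_{i,1}\wedge\cdots\wedge F_{i,j})^{\otimes(\lambda^i_j-\lambda^i_{j+1})}
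=\sum_{\tau}\tau(u)\,\phi_{\tau}.
\end{equation}
(The dependence on $\bl$ is suppressed.)
Then $\phi(u)\T Z^{\otimes n}\phi(v)=p_{\bl}$.
So the real matrix $Q_{\bl}$ with columns $\phi_{\tau}$ ($\tau\in T_{\bl}$) satisfies
\begin{equation}\label{compress}
Q_{\bl}\T Z^{\otimes n}Q_{\bl}=G_{\bl}.
\end{equation}

\begin{proposition}\label{pairs}
An $H$-invariant real matrix $N$ indexed by ordered pairs of words satisfies $N\succeq 0$ if and only if
$Q_{\bl}\T NQ_{\bl}\succeq 0$ for all $\bl$.
\end{proposition}

\begin{proof}
Necessity is clear.
For sufficiency write $N=L(Z^{\otimes n})$, so that $L(G_{\bl})\succeq 0$ by \eqref{compress}.
By Proposition~\ref{alphabet}, $Z^{\otimes n}$ is generated by the products $Z_{i_1}\otimes\cdots\otimes Z_{i_n}$.
Reordering the factors only permutes rows and columns simultaneously, so the products
$Z_1^{\otimes n_1}\otimes\cdots\otimes Z_k^{\otimes n_k}$ suffice.
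By Proposition~\ref{power} these are generated by the $G_{\bl}$.
Now apply \eqref{psd}.
\end{proof}

\subsection{Including the empty code}\label{empty}

Let $x$ be $H$-invariant and satisfy (i) and (ii).
Let $L_x$ be the linear function that sends the monomial \eqref{mon} to $x(\{\alpha,\beta,\gamma,\delta\})$.
Put $N:=L_x(Z^{\otimes n})$, and define the vector $\xi$ by $\xi_{(\alpha,\beta)}:=x(\{\alpha,\beta\})$.
Repeating rows and columns of $M(x)$, and then taking a Schur complement, we see that
\[
M(x)\succeq 0\iff
\begin{pmatrix}1&\xi\T\\ \xi&N\end{pmatrix}\succeq 0\iff N-\xi\xi\T\succeq 0.
\]
The last matrix is $H$-invariant.
By Proposition~\ref{pairs} it is positive semidefinite if and only if
$L_x(G_{\bl})-b_{\bl}b_{\bl}\T\succeq 0$ for all $\bl$, where $b_{\bl}:=Q_{\bl}\T\xi$.

To find $b_{\bl}$, let $F_s:=I+s(J-I)$ for $s\in\oR$.
The $(\alpha,\beta)$ entry of $F_s^{\otimes n}$ is $s^{d_H(\alpha,\beta)}$.
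As $\xi_{(\alpha,\beta)}$ depends only on $d_H(\alpha,\beta)$, the vector $\xi$ is a linear combination of the
$F_s^{\otimes n}$.
Now $F_s$ is orthogonal to the columns of $B_2,\ldots,B_k$, and $F_s\otimes F_s$ is orthogonal to every
$F\wedge F'$.
So by \eqref{phi}, $b_{\bl}=0$ unless $\lambda^1=(n,0)$.
In that case $\phi(u)=F_{u_{21}}^{\otimes n}$, and therefore
\[
b_{\bl}=\Big(\tbinom{n}{t}q^n(q-1)^t\,x_t\Big)_{t=0}^n,
\]
where $x_t:=x(\{\alpha,\beta\})$ for $d_H(\alpha,\beta)=t$.
Hence the equivalence in the Theorem holds with
\begin{equation}\label{blocks}
M_{\bl}(x):=
\begin{cases}
\begin{pmatrix}x(\emptyset)&b_{\bl}\T\\ b_{\bl}&L_x(G_{\bl})\end{pmatrix}&\text{if $\lambda^1=(n,0)$,}\\[4mm]
L_x(G_{\bl})&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Deleting zero rows}\label{zero}

Some rows of $M_{\bl}(x)$ vanish identically.
In expanding \eqref{phi}, a variable $u_{jh}$ of $U_i$ records that column $j$ of $B_i$ is taken in place of
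column $h$.
So in each tensor product contributing to $\phi_{\tau}$, column $j$ of $B_i$ occurs exactly
\[
\nu_{ij}:=\lambda^i_j+\sum_{h<j}\deg_{u_{jh}}\tau_i-\sum_{h>j}\deg_{u_{hj}}\tau_i
\]
times.
(Put $\nu_{31}:=0$ if $q=2$.)
The first columns of $B_1$ and $B_2$ are diagonal matrices, and all other columns have zero diagonal.
So $\phi_{\tau}$ is supported on the pairs at distance $n-\nu_{11}-\nu_{21}$.
The second column of $B_2$ and the column of $B_3$ are skew-symmetric, and all others are symmetric.
So exchanging the two words of a pair multiplies $\phi_{\tau}$ by $(-1)^{\nu_{22}+\nu_{31}}$.
It follows that $N\phi_{\tau}=0$ and $\xi\T\phi_{\tau}=0$ whenever
\begin{equation}\label{delete}
0<n-\nu_{11}-\nu_{21}<d\qquad\text{or}\qquad\nu_{22}+\nu_{31}\text{ is odd}.
\end{equation}
For these $\tau$, row and column $\tau$ of $M_{\bl}(x)$ are zero, and we delete them.

\section{How to compute $M_{\bl}(x)$}

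One multiplies out $p_{\bl}$ and replaces each monomial in the $z$'s by its orbit variable.
The polynomial $p_{\bl}$ is a product of at most $n$ factors, each being one of the at most seven leading principal
minors of the matrices $U_i\T Z_iV_i$.
These minors are fixed integer polynomials in at most 24 variables: $q$, fifteen $z$'s, four $u$'s, and four $v$'s.
So each partial product has degree $O(n)$, polynomially many terms, and coefficients of $O(n)$ bits.
To find all monomials that share an orbit variable with a given one, take a quadruple that gives this monomial,
and list its set of words as a quadruple in each of the at most 36 possible ways.

Finally, $\bl$ consists of at most seven nonnegative integers with sum $n$, so there are $O(n^6)$ blocks.
The monomials in $T_{\bl}$ involve at most four variables, with exponents at most $n$, so $|T_{\bl}|=O(n^4)$.
This completes the proof of the Theorem.

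For example, let $\lambda^1$ and $\lambda^2$ have first components $n-j$ and $j$.
The diagonal entry of $G_{\bl}$ at $\tau=1$ is then
$q^{n-j}(z_{1111}+(q-1)z_{1122})^{n-j}(z_{1111}-z_{1122})^j$.
Up to the factor $q^{n-j}$ this is the generating function of the Krawtchouk polynomials, and its
nonnegativity under $L_x$ is Delsarte's $j$-th inequality \cite{D}.

\subsection{Appendix 1: The matrices $Z_i$}

For signs $\varepsilon,\eta$ put
$\zeta_{\varepsilon\eta}:=z_{1213}+\varepsilon z_{1223}+\eta z_{1231}+\varepsilon\eta z_{1232}$.
Substituting the columns of the $B_i$ in \eqref{action}, with \eqref{grc} for $B_2$, gives:
{\small
\begin{align*}
(Z_1)_{11}&=q\big(z_{1111}+(q-1)z_{1122}\big),\\
(Z_1)_{12}&=q(q-1)\big(z_{1112}+z_{1121}+(q-2)z_{1123}\big),\\
(Z_1)_{21}&=q(q-1)\big(z_{1211}+z_{1222}+(q-2)z_{1233}\big),\\
(Z_1)_{22}&=q(q-1)\big(z_{1212}+z_{1221}+(q-2)\zeta_{++}+(q-2)(q-3)z_{1234}\big),\\[2mm]
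(Z_2)_{11}&=z_{1111}-z_{1122},\\
(Z_2)_{12}&=q(z_{1112}-z_{1121}),\qquad (Z_2)_{13}=(q-2)(z_{1112}+z_{1121}-2z_{1123}),\\
(Z_2)_{21}&=q(z_{1211}-z_{1222}),\qquad (Z_2)_{31}=(q-2)(z_{1211}+z_{1222}-2z_{1233}),\\
(Z_2)_{22}&=q\big(2z_{1212}-2z_{1221}+(q-2)\zeta_{--}\big),\\
(Z_2)_{23}&=q(q-2)\zeta_{-+},\qquad (Z_2)_{32}=q(q-2)\zeta_{+-},\\
(Z_2)_{33}&=(q-2)\big(2z_{1212}+2z_{1221}+(q-4)\zeta_{++}-4(q-3)z_{1234}\big),\\[2mm]
Z_3&=z_{1212}-z_{1221}-\zeta_{--},\qquad Z_4=z_{1212}+z_{1221}-\zeta_{++}+2z_{1234}.
\end{align*}
}%
Multiplied by $1,2,6,8$, respectively, these matrices agree with the list in the February 2016 version of
\cite{LPS}, except that the last term of $(Z_2)_{33}$ is printed there with a plus sign.
The minus sign is right: if all $z$'s equal 1, then $(Z_2)_{33}$ is the square of the entry sum of the third
column of $B_2$, which is 0.

\subsection{Appendix 2: Relation to the tableau blocks}

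Nothing in this appendix is used in the proof of the Theorem.
We check that our program is that of \cite{LPS}, and we recover the module decomposition given there.

To a semistandard tableau of shape $\lambda$ with entries in $[m]$, assign the monomial in which the exponent of
$u_{ij}$ ($i>j$) counts the entries $i$ in row $j$.
The inequalities in \eqref{T} say exactly that the columns increase strictly.
So this is a bijection onto $T_{\lambda}$.
In \eqref{phi}, regard each wedge as a column of the Young shape of $\lambda^i$.
Choosing one summand from each occurrence of an $F_{i,j}$ amounts to filling these shapes, and the resulting
monomial records the content of each row.
Hence $\phi_{\tau}$ arises from the tableaux of $\tau$ by summing over all distinct rearrangements of the rows
and antisymmetrizing in the columns.
This is how the vector $v_{\boldsymbol{\tau}}$ of \cite{LPS} is defined.

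With our $B_i$ chosen as the normalizations of theirs, the two vectors differ only by a positive factor and a
permutation of the $n$ positions, both depending on $\bl$ alone.
The factor is 1 if $\lambda^1=(n,0)$.
Moreover, \eqref{delete} removes the same rows as are removed in \cite{LPS}.
So each $M_{\bl}(x)$ is a positive multiple of the corresponding block there.

The next proposition says that the $Q_{\bl}$ form a {\em representative set} in the sense of \cite{LPS}.
For this we use a result of Knuth \cite{K}: the pairs of semistandard tableaux of equal shape, with $n$ cells and
entries in $[m]$, are equal in number to the monomials of degree $n$ in $m^2$ variables.

\begin{proposition}
The map $\Phi:N\mapsto\bigoplus_{\bl}Q_{\bl}\T NQ_{\bl}$ is a bijection from the $H$-invariant matrices onto
$\bigoplus_{\bl}\oR^{T_{\bl}\times T_{\bl}}$.
The modules $\oR H\phi_{\tau}$, for all $\bl$ and $\tau\in T_{\bl}$, are irreducible, and
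$(\oR^{q\times q})^{\otimes n}$ is their direct sum.
Two of them are isomorphic if and only if they belong to the same $\bl$, and then some isomorphism sends
$\phi_{\tau}$ to $\phi_{\sigma}$.
\end{proposition}

\begin{proof}
Since the $G_{\bl}$ generate $Z^{\otimes n}$, their entries span the forms of degree $n$ in the $z$'s.
The number of $z$'s is $\sum_im_i^2$, so by Knuth's count these entries form a basis.
Hence $\Phi$ is bijective.

By Proposition~\ref{pairs}, $\Phi$ matches the positive semidefinite cones of the two spaces.
Both cones are self-dual among the symmetric matrices of their space, so the adjoint $\Phi^*$ matches them too.
For $c\neq 0$ and $\psi:=Q_{\bl}c$, the matrix $P:=\Phi^*(cc\T)$ therefore spans an extreme ray.
It is the average of $(h\psi)(h\psi)\T$ over $h\in H$, so its image is $\oR H\psi$.
The orthogonal projection $P'$ onto a submodule of $\oR H\psi$ satisfies $P\pm\varepsilon P'\succeq 0$ for small
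$\varepsilon>0$, and so is a multiple of $P$.
Thus $\oR H\psi$ is irreducible.

The modules $\oR H\phi_{\tau}$ span the whole space, as the projection onto the orthogonal complement of their
sum lies in $\ker\Phi$.
The sum is direct, as the positive semidefinite matrix $\Phi^{-1}(e_{\tau}e_{\tau}\T)$ annihilates all of them
except $\oR H\phi_{\tau}$.
For distinct $\tau,\sigma\in T_{\bl}$, the irreducible module $\oR H(\phi_{\tau}+\phi_{\sigma})$ is the graph of
an isomorphism as required.
An isomorphism between modules with different $\bl$ would give the space of $H$-invariant matrices a dimension
larger than $\sum_{\bl}|T_{\bl}|^2$.
\end{proof}

\end{document}
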